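\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{oseledets}{Oseledets theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Haus}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title{Tilings, traces and averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trevi\~no's theorem on deviations of ergodic integrals of Lipschitz functions for globally random substitution tilings. Apart from elementary facts about tilings, it uses only the ergodic theorems of Birkhoff and Oseledets. The upper bound comes from averaging an indicator function over supertiles, and the lower bound from deleting one tile from a patch. We also account for a boundary term which is missing from the original argument in dimension two and higher.
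\end{abstract}
\maketitle

\section{Introduction}
Label unit squares by pairs in $\{0,1\}^2$, and consider the two rules which replace a square by a $4\times4$ or an $8\times 8$ block by applying to both labels one of the substitutions
\begin{equation}
\label{eqn:example}
\zeta_1: 0\mapsto 0001,\ \ 1\mapsto 1110,\qquad\qquad \zeta_2: 0\mapsto 00000111,\ \ 1\mapsto 11111000.
\end{equation}
Tossing a fair coin at each scale to choose the rule produces a space of tilings of the plane. The integral of a function on this space over a piece of orbit of diameter $T$ has a main term of order $T^2$, and one would like to know the size of what remains. Here the substitution matrices suggest the exponents $7/5$ and $4/5$. The second lies below the exponent $1$ of the boundary of the piece, which makes it the delicate one.

The role of Lyapunov exponents in such questions was discovered by Zorich \cite{Zor} and Forni \cite{For} for interval exchanges and flows on surfaces, and was developed further by Bufetov \cite{Buf}. For self-similar tilings see \cite{Sad,BS}. Schmieding and Trevi\~no \cite{ST} treated globally random substitutions through cohomology, for transversally locally constant functions and exponents above that of the boundary. Trevi\~no \cite{Tre} replaced cohomology by traces on a locally finite algebra, and stated a theorem for all Lipschitz functions and all positive exponents. That theorem is the subject of this paper.

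The proof in \cite{Tre} draws on the Oseledets splitting for semi-invertible cocycles, an approximation lemma from \cite{Buf}, a lemma from \cite{ST} on packing a domain by supertiles of all levels, a spectral gap theorem of Horan, and a construction of patches in the path space of a bi-infinite Bratteli diagram. We use none of these, and rely instead on three observations. First, a domain need not be packed: one can average its indicator function over the supertiles of each level and telescope. Second, since the matrices have integer entries, the classical one-sided Oseledets theorem and Cramer's rule produce the traces together with their rates of decay. Third, cancellation among the supertiles of a patch need not be ruled out. If the integral over one of them is large, then so is the integral over the patch, either with that supertile or without it.

Two ideas are kept from earlier work. Comparing the integrals over supertiles with an orbit of the cocycle is due to Bufetov \cite{Buf}, and dilating a fixed patch along recurrence times comes from \cite{ST,Tre}. Some classical devices also appear, with proofs: the martingale decomposition, the translation estimate for sets of finite perimeter (Lemma \ref{lem:perimeter}), Markov's contraction argument for stochastic matrices (Lemma \ref{lem:gap}), and the approximation by indicator functions familiar from Lyapunov's convexity theorem (Lemma \ref{lem:cubes}).

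\subsection{Statement of results}
A finite family $\F$ of substitution rules in $\R^d$ determines a subshift $(X_\F,\sigma)$. Each $x\in X_\F$ determines a Bratteli diagram $\B_x^+$, a locally finite algebra $LF(\B_x^+)$ with space of traces $\Tr(\B_x^+)$, and a tiling space $\Omega_x$ with translation action $\varphi_t$. The definitions are recalled in \S\ref{sec:tilings} and \S\ref{sec:traces}. Let $\mathcal{L}(\Omega_x)$ be the space of complex-valued Lipschitz functions on $\Omega_x$. The following is \cite[Theorem 1]{Tre}, with a limit in place of the upper limit in (\ref{eqn:exact}).

\begin{theorem}
\label{thm:main}
Let $\F$ be a finite, uniformly expanding and compatible family of substitution rules, and let $\mu$ be a minimal, $\sigma$-invariant, ergodic Borel probability measure on $X_\F$. The positive Lyapunov exponents of the trace cocycle satisfy $\lambda_1>\lambda_2\geq\cdots\geq\lambda_p>0$. Put $\alpha_i=d\lambda_i/\lambda_1$. For $\mu$-almost every $x$ there are traces $\tau_1,\dots,\tau_p\in\Tr(\B_x^+)$ and a linear map $f\mapsto[a_f]$ from $\mathcal{L}(\Omega_x)$ to $LF(\B_x^+)$ with the following property.

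Suppose that $\tau_i([a_f])=0$ for $i<j$ and $\tau_j([a_f])\neq0$. Let $B$ be a good Lipschitz domain, $\T\in\Omega_x$ and $\varepsilon>0$. Then there are a set $B_\varepsilon$ within Hausdorff distance $\varepsilon$ of $B$, numbers $T_k\to\infty$ and a convergent sequence of vectors $v_k$ such that
\begin{equation}
\label{eqn:exact}
\lim_{k\to\infty}\frac{1}{\log T_k}\log\left|\int_{T_k(B_\varepsilon+v_k)}f\circ\varphi_t(\T)\,dt\right|=\alpha_j.
\end{equation}
If $\alpha_j\geq d-1$, then also
\begin{equation}
\label{eqn:upper}
\limsup_{T\to\infty}\frac{1}{\log T}\log\left|\int_{TB}f\circ\varphi_t(\T)\,dt\right|\leq\alpha_j.
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:main}
The exponents $\alpha_j\leq d-1$ require some explanation.
\begin{enumerate}
\item The argument in \cite[\S6]{Tre} uses the estimate that the integral of $f$ over a supertile depends on its location only up to an error subexponential in its level. It then obtains $a_f$ as a vector whose orbit follows these integrals up to such an error. For $d\geq2$ the error can be as large as the boundary of the supertile, and such a vector need not exist; see \S\ref{sec:example}. Our $a_f$, given by (\ref{eqn:af}), is always defined, and has the same traces $\tau_1,\dots,\tau_p$ as the vector of \cite{Tre} whenever the latter exists.
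\item We measure this error by an exponent $\gamma\in[0,d-1]$; the estimate used in \cite{Tre} says that $\gamma=0$. If $\alpha_j>\gamma$, our $B_\varepsilon$ is a rescaled finite union of tiles and $T_k(B_\varepsilon+v_k)$ is a union of supertiles of one level, as in \cite{Tre}. This covers every $\alpha_j>d-1$, and it covers every $j$ whenever that estimate holds.
\item If $\alpha_j\leq\gamma$, our $B_\varepsilon$ is $B$ with a sequence of small cubes removed. The theorem allows such a set, but the construction is soft and would realize any exponent in $(0,d)$. We do not know whether a finite union of tiles always suffices in this case.
\end{enumerate}
\end{remark}

Section \ref{sec:tilings} collects what is needed about tilings, and section \ref{sec:traces} constructs the traces. Theorem \ref{thm:main} is proved in section \ref{sec:erg}. Section \ref{sec:example} returns to the example (\ref{eqn:example}) and is not needed for the proof.

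\section{Tilings and Bratteli diagrams}
\label{sec:tilings}
We work in the setting of \cite[\S\S2--3]{Tre}. The \textbf{prototiles} $t_1,\dots,t_M$ are compact subsets of $\R^d$, possibly labelled, with nonempty interior and $\Haus(\partial t_i)<\infty$, where $\Haus$ is Hausdorff measure. A \textbf{tiling} is a cover of $\R^d$ by translates of prototiles which meet only along their boundaries. A \textbf{uniformly expanding} substitution rule $\F_l$ has a ratio $\theta_l\in(0,1)$, and subdivides some or all of the prototiles into translates of the sets $\theta_lt_i$. The subshift $X_\F$ consists of the sequences of rules in which consecutive rules can be composed.

Fix $x\in X_\F$. Let $\V_n$ be the set of types of the pieces used by $\F_{x_{n+1}}$, all of which are subdivided by $\F_{x_n}$, and put
$$L_0=1,\qquad L_n=(\theta_{x_1}\cdots\theta_{x_n})^{-1}.$$
A \textbf{level-$n$ supertile} of type $i\in\V_n$ is a translate of $L_nt_i$, subdivided by $\F_{x_n}$ into level-$(n-1)$ supertiles, and so on down to tiles, which have level $0$. Its diameter is comparable to $L_n$ and its volume to $L_n^d$. Let $A_n(i,l)$ count the level-$(n-1)$ supertiles of type $l$ in a level-$n$ supertile of type $i$. The \textbf{Bratteli diagram} $\B_x^+$ has vertex sets $\V_n$ and connectivity matrices $A_n$. We write
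$$A_{m,n}=A_n\cdots A_{m+1}.$$
The diagram is \textbf{minimal} if for each $m$ the matrix $A_{m,n}$ is positive for all large $n$. (By compactness of the path space, this is equivalent to the density of all tail equivalence classes.) The measure $\mu$ is minimal if almost every $\B_x^+$ is, and we only consider such $x$.

The \textbf{tiling space} $\Omega_x$ consists of the tilings in which every finite collection of tiles appears, up to translation, in some supertile. By minimality the collection then appears in every supertile of high enough level. The tiles of any $\T\in\Omega_x$ can be grouped into level-$1$ supertiles, these into level-$2$ supertiles, and so on. Indeed, arbitrarily large balls of $\T$ lie in supertiles, and a tile can sit in a level-$n$ supertile in only finitely many ways, so a diagonal argument applies. We fix one such grouping and speak of the supertiles of $\T$. They include all types at all levels.

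The action is $\varphi_t(\T)=\T-t$. The distance between two tilings is the infimum, capped at $1$, of those $\eta$ for which they have the same tiles in the ball of radius $1/\eta$ about the origin after a translation by at most $\eta$. \textbf{Compatibility} of $\F$ means that its tilings have finite local complexity, so that $\Omega_x$ is compact. By the previous paragraph every orbit in $\Omega_x$ is dense.

Below, $C$ and $c$ are positive constants which may change from line to line, but do not depend on the levels or on the dilation factor $T$.

\subsection{Lipschitz domains}
A \textbf{good Lipschitz domain} is a nonempty bounded open set $B$ with $\Haus(\partial B)<\infty$ whose boundary is covered, up to an $\Haus$-null set, by finitely many Lipschitz images of $\R^{d-1}$. The last condition will not be used. All we need about boundaries is the following.

\begin{lemma}
\label{lem:perimeter}
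For every bounded Borel set $E\subset\R^d$ and $\rho>0$,
$$\iint_{|u-v|\leq\rho}|\one_E(u)-\one_E(v)|\,du\,dv\leq C_d\,\rho^{d+1}\,\Haus(\partial E).$$
\end{lemma}
\begin{proof}
Fix $h\neq0$. If exactly one of $u$ and $u+h$ lies in $E$, the segment between them meets $\partial E$, so $u\in\partial E-[0,1]h$. A ball of radius $s\leq|h|$ sweeps out a volume at most $C_d|h|s^{d-1}$ when moved along $[0,1]h$. Covering $\partial E$ by small balls shows that these $u$ have volume at most $C_d|h|\Haus(\partial E)$. Now integrate over $|h|\leq\rho$.
\end{proof}

\subsection{Recurrence}
Call $n$ an \textbf{$m$-return} if $x_{n+i}=x_i$ for $1\leq i\leq m+1$. In that case $\V_n=\V_0$ and $A_{n,n+m}=A_{0,m}$, and a level-$(n+m)$ supertile, viewed as a union of level-$n$ supertiles, is a level-$m$ supertile dilated by $L_n$. By the Birkhoff ergodic theorem, almost every $x$ has the following two properties, which we assume from now on:
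\begin{itemize}
\item $L_n=e^{\chi n+o(n)}$, where $\chi=-\int\log\theta_{x_1}\,d\mu>0$;
\item for every $m$, the set of $m$-returns has a positive density. In particular, consecutive $m$-returns $n<n'$ satisfy $n'-n=o(n)$.
\end{itemize}
We write $y_n\preceq L_n^\beta$ if $|y_n|=O(L_n^{\beta+\eta})$ for every $\eta>0$, and use $\preceq T^\beta$ in the same way. A factor $C^{o(n)}$ does not affect such a bound.

\section{LF algebras and traces}
\label{sec:traces}
The algebra $LF(\B_x^+)$ is the inductive limit of algebras $\mathcal{M}_n$, each a direct sum of matrix algebras indexed by $\V_n$. Here $\mathcal{M}_0=\C^{\V_0}$, and the inclusion $\mathcal{M}_{n-1}\subset\mathcal{M}_n$ has multiplicity matrix $A_n$. A \textbf{trace} is a linear functional which vanishes on commutators, so on $\mathcal{M}_n$ it is a linear combination of the traces of the summands. A trace $\tau$ is therefore the same as a sequence of row vectors $\tau^{(n)}$, indexed by $\V_n$, such that
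\begin{equation}
\label{eqn:trace}
\tau^{(n)}=\tau^{(n+1)}A_{n+1}.
\end{equation}
Its value on the class $[a]$ of $a\in\mathcal{M}_0$ is $\tau^{(0)}a$.

\subsection{The trace cocycle}
The \textbf{trace cocycle} is the cocycle over $\sigma$ given by the matrices $A_{0,n}$. After padding them with zeros to size $M\times M$, we may apply the multiplicative ergodic theorem in the following form \cite[Theorem 1.6]{Rue}, which allows singular matrices.

\begin{oseledets}
Let $A_{0,n}$ be a cocycle of real $M\times M$ matrices with bounded measurable generator over an ergodic probability-preserving transformation. There are constants $\lambda_1\geq\cdots\geq\lambda_M\geq-\infty$ such that, almost everywhere, $(A_{0,n}^*A_{0,n})^{1/2n}$ converges to a symmetric matrix $\Lambda$ with eigenvalues $e^{\lambda_i}$, and $\frac1n\log|A_{0,n}e|\to\lambda_i$ for every eigenvector $e$ of $\Lambda$ with eigenvalue $e^{\lambda_i}$.
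\end{oseledets}

We assume that this holds at $x$. In particular, the singular values $s_i(n)$ of $A_{0,n}$ satisfy $\frac1n\log s_i(n)\to\lambda_i$. The rank of $A_{0,n}$ is nonincreasing; let $r$ be its limit. For the rest of this section, fix $m$ so large that $A_{0,m}$ is positive and has rank $r$.

\begin{lemma}
\label{lem:gap}
We have $\lambda_1=d\chi$ and $\lambda_2<\lambda_1$.
\end{lemma}
\begin{proof}
Let $w_n$ be the vector of volumes of the level-$n$ supertiles, so that $A_{n+1}w_n=w_{n+1}$. Since $A_{0,n}$ is nonnegative, its norm is comparable to $L_n^d$, and $\lambda_1=d\chi$.

For a real vector $v$, consider the ratios $(A_{0,n}v)(i)/w_n(i)$, $i\in\V_n$. Each ratio at level $n+1$ is a convex combination of those at level $n$, so the intervals they span are nested. In passing from an $m$-return $n$ to $n+m$, the weights are $A_{0,m}(i,l)w_0(l)/w_m(i)\geq c$, so the length of the interval is multiplied by at most $1-c$. Returns have positive density. Hence the ratios converge to a common limit, linear in $v$, at an exponential rate which is uniform for $|v|\leq1$. On the hyperplane where this limit vanishes, $A_{0,n}$ has norm $O(e^{-cn}L_n^d)$, and this bounds $s_2(n)$.
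\end{proof}

Thus $\alpha_i=d\lambda_i/\lambda_1=\lambda_i/\chi$. For large $n$, the product $s_1(n)\cdots s_r(n)$ is the norm of the $r$th exterior power of $A_{0,n}$, a nonzero integer matrix, so it is at least $1$. It follows that $\lambda_1,\dots,\lambda_r$ are finite, while the other exponents are $-\infty$. Choose orthonormal eigenvectors $e_1,\dots,e_r$ of $\Lambda$ for the finite ones. The kernel of $A_{0,n}$ is the same for all $n\geq m$ and lies in $\ker\Lambda$, so the $e_i$ are an orthonormal basis of its orthogonal complement, which lies in $\C^{\V_0}$. Consequently
\begin{equation}
\label{eqn:volume}
|A_{0,n}e_i|=L_n^{\alpha_i+o(1)},\qquad |A_{0,n}e_1\wedge\cdots\wedge A_{0,n}e_r|=s_1(n)\cdots s_r(n)=L_n^{\alpha_1+\cdots+\alpha_r+o(1)}.
\end{equation}

\begin{lemma}
\label{lem:traces}
There are traces $\tau_1,\dots,\tau_r$ with $\tau_i^{(0)}e_l=\delta_{il}$ and $|\tau_i^{(n)}|\preceq L_n^{-\alpha_i}$ such that
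\begin{equation}
\label{eqn:expand}
A_{n,N}v=\sum_{i=1}^r\big(\tau_i^{(n)}v\big)A_{0,N}e_i\qquad\text{for all }v\in\C^{\V_n}
\end{equation}
whenever there is an $m$-return $k$ with $n\leq k\leq N-m$.
\end{lemma}
\begin{proof}
For such $n$ and $N$, the product $A_{n,N}$ has $A_{0,m}$ as a factor, so its rank is at most $r$. Its image contains that of $A_{0,N}$, so the two images coincide and have the basis $A_{0,N}e_1,\dots,A_{0,N}e_r$. Define $\tau_i^{(n)}$ by (\ref{eqn:expand}). Multiplying (\ref{eqn:expand}) by $A_{N+1}$ shows that $\tau_i^{(n)}$ does not depend on $N$. Then (\ref{eqn:trace}) and $\tau_i^{(0)}e_l=\delta_{il}$ follow from the uniqueness of the coefficients.

We may take $N=n+o(n)$, so that $\|A_{n,N}\|\leq C^{o(n)}$. Cramer's rule and (\ref{eqn:volume}) give
\[
|\tau_i^{(n)}|\leq\frac{\|A_{n,N}\|\prod_{l\neq i}|A_{0,N}e_l|}{|A_{0,N}e_1\wedge\cdots\wedge A_{0,N}e_r|}\preceq L_n^{-\alpha_i}.\qedhere
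\]
\end{proof}

The traces in Theorem \ref{thm:main} are the first $p$ of these. They control approximate orbits of the cocycle.

\begin{lemma}
\label{lem:orbit}
Let $\gamma\geq0$, and let $V_n\in\C^{\V_n}$ satisfy $V_{n+1}-A_{n+1}V_n\preceq L_n^\gamma$. Then $\tau_i^{(n)}V_n$ converges whenever $\alpha_i>\gamma$. If $\beta\geq\gamma$ and the limit is zero whenever $\alpha_i>\beta$, then $V_n\preceq L_n^\beta$.
\end{lemma}
\begin{proof}
By (\ref{eqn:trace}) and Lemma \ref{lem:traces},
$$\tau_i^{(n+1)}V_{n+1}-\tau_i^{(n)}V_n=\tau_i^{(n+1)}(V_{n+1}-A_{n+1}V_n)\preceq L_n^{\gamma-\alpha_i},$$
which is summable if $\alpha_i>\gamma$. Sum these increments from $0$ to $n$ if $\alpha_i\leq\beta$, and from $n$ to $\infty$ if $\alpha_i>\beta$. In both cases we get $\tau_i^{(n)}V_n\preceq L_n^{\beta-\alpha_i}$.

Given a large $N$, let $n$ be the last $m$-return with $n\leq N-m$. Then $N-n=o(N)$, so
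$$V_N-A_{n,N}V_n=\sum_{k=n}^{N-1}A_{k+1,N}(V_{k+1}-A_{k+1}V_k)\preceq L_N^\gamma,$$
while $A_{n,N}V_n\preceq L_N^\beta$ by (\ref{eqn:volume}) and (\ref{eqn:expand}).
\end{proof}

\section{Ergodic integrals}
\label{sec:erg}
For each $n$ and $i\in\V_n$, choose once and for all a reference copy of the level-$n$ supertile of type $i$ in some tiling $\T'\in\Omega_x$, and let $V_n(i)$ be the integral of $f\circ\varphi_t(\T')$ over it. The vectors $V_n\in\C^{\V_n}$ depend linearly on $f$; they are the vectors attached to a spanning system of patches in \cite[\S6]{Tre}. Let $\Lim$ be any linear extension of the limit from convergent sequences to all complex sequences, and define
\begin{equation}
\label{eqn:af}
a_f=\sum_{i=1}^p\Big(\Lim_n\tau_i^{(n)}V_n\Big)e_i\in\mathcal{M}_0,\qquad\text{so that}\qquad\tau_i([a_f])=\Lim_n\tau_i^{(n)}V_n\quad(i\leq p).
\end{equation}
The proof works for every choice of $\Lim$.

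\begin{remark}
\label{rem:agree}
In \cite{Tre} the vector attached to $f$ is required to satisfy $V_n-A_{0,n}a\preceq1$. If such an $a$ exists, Lemma \ref{lem:traces} gives $\tau_i^{(n)}V_n\to\tau_i([a])$ for $i\leq p$, so $\tau_i([a_f])=\tau_i([a])$. The number $\lambda_j$ in Theorem \ref{thm:main} is then the Lyapunov exponent of $a$, as it is in \cite{Tre}.
\end{remark}

Fix $f$, $j$ and $\T$ as in Theorem \ref{thm:main}, and write
$$g(t)=f\circ\varphi_t(\T),\qquad I(E)=\int_Eg(t)\,dt.$$
Let $\delta_n$ be the supremum of $|I(S)-V_n(i)|$ over all $i\in\V_n$ and all level-$n$ supertiles $S$ of $\T$ of type $i$. Let $\gamma$ be the least nonnegative number with $\delta_n\preceq L_n^\gamma$.

\begin{lemma}
\label{lem:lipschitz}
We have $\delta_n\leq C(n+2)L_n^{d-1}$. In particular $\gamma\leq d-1$.
\end{lemma}
\begin{proof}
For $u\in S$, let $\rho(u)$ be the distance from $u$ to the complement of $S$. The tiling $\T$ seen from $u$ agrees, within radius $\rho(u)$, with the reference tiling seen from the corresponding point. Since $f$ is Lipschitz,
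$$|I(S)-V_n(i)|\leq C\int_S\min\{1,1/\rho(u)\}\,du.$$
If $k\leq n$ and $\rho(u)\leq L_k$, the ball of radius $CL_k$ about $u$ contains a level-$k$ supertile of $\T$ which is not part of $S$, and this has volume at least $cL_k^d$. Lemma \ref{lem:perimeter}, applied to $S$, gives
$$cL_k^d\,\Vol\{u\in S:\rho(u)\leq L_k\}\leq CL_k^{d+1}L_n^{d-1}.$$
So each of the $n+2$ regions $\{\rho\leq L_0\}$, $\{L_{k-1}<\rho\leq L_k\}$ with $1\leq k\leq n$, and $\{\rho>L_n\}$ contributes at most $CL_n^{d-1}$ to the integral.
\end{proof}

Splitting the level-$(n+1)$ supertiles of $\T$ into level-$n$ supertiles gives
$$|V_{n+1}-A_{n+1}V_n|\leq C(\delta_{n+1}+\delta_n)\preceq L_n^\gamma.$$
Put $\beta=\max\{\alpha_j,\gamma\}$. If $\alpha_i>\beta$, then $i<j$, so $\lim\tau_i^{(n)}V_n=\tau_i([a_f])=0$. Lemma \ref{lem:orbit} gives $V_n\preceq L_n^\beta$, and hence
\begin{equation}
\label{eqn:supertile}
b_n:=\sup\{|I(S)|:S\text{ a level-$n$ supertile of }\T\}\preceq L_n^{\beta}.
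\end{equation}

\subsection{Proof of the upper bound (\ref{eqn:upper})}
We show that every bounded Borel set $E$ with $\Haus(\partial E)<\infty$ satisfies
\begin{equation}
\label{eqn:general}
I(TE)\preceq T^{\max\{\alpha_j,\,d-1\}},
\end{equation}
which contains (\ref{eqn:upper}). Let $\psi=\one_{TE}$, and let $\psi_n$ be the function whose value on each level-$n$ supertile of $\T$ is the mean of $\psi$ on that supertile. By Lemma \ref{lem:perimeter},
$$\|\psi-\psi_n\|_1\leq CL_n^{-d}\iint_{|u-v|\leq CL_n}|\psi(u)-\psi(v)|\,du\,dv\leq CL_nT^{d-1}.$$
Let $N$ be the first level with $L_N\geq T$, and write
$$\psi=(\psi-\psi_0)+\sum_{n<N}(\psi_n-\psi_{n+1})+\psi_N.$$
An integrable function $h$ which is constant on each level-$n$ supertile satisfies $|\int gh|\leq Cb_nL_n^{-d}\|h\|_1$. Apply this to $\psi_n-\psi_{n+1}$, and to $\psi_N$, which has $\|\psi_N\|_1=T^d\Vol(E)$. We obtain
$$|I(TE)|\leq CT^{d-1}\Big(\|f\|_\infty+\sum_{n<N}b_nL_n^{1-d}\Big)+Cb_N.$$
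Since $L_N\leq CT$ and $\gamma\leq d-1$, the bound (\ref{eqn:general}) follows from (\ref{eqn:supertile}).

\subsection{Special averaging sets and proof of (\ref{eqn:exact})}
\subsubsection{The case $\alpha_j>\gamma$}
Here $\tau_j^{(n)}V_n$ converges to $\tau_j([a_f])\neq0$, so the bound on $\tau_j^{(n)}$ in Lemma \ref{lem:traces} gives $|V_n|\geq L_n^{\alpha_j-o(1)}$.

Let $U$ be the $\varepsilon/2$-neighborhood of $B$, and let $P$ be the union of the tiles of $\T$ which meet $RU$. Fix $R$ so large that $P$ contains tiles of every type in $\V_0$ and that all tiles have diameter less than $R\varepsilon/2$. Then $R^{-1}P$ lies in the $\varepsilon$-neighborhood of $B$ and covers the ball of radius $\varepsilon/2$ about each point of $B$. So it is within Hausdorff distance $\varepsilon$ of $B$, and remains so when any one tile is deleted.

Choose $m$ such that $P$ appears in every level-$m$ supertile. At each $m$-return $n$, a level-$(n+m)$ supertile of $\T$ containing the origin then contains a set $L_n(P+u_n)$, in which each tile of $P$ has become a level-$n$ supertile of $\T$ of the same type. The vectors $u_n$ are bounded, because the level-$(n+m)$ supertile has diameter at most $CL_mL_n$. Pass to a subsequence of returns along which $u_n$ converges and the entry of $V_n$ of largest modulus has a fixed index $i$. Let $P'$ be obtained from $P$ by deleting one tile of type $i$. Then
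$$\big|I(L_n(P+u_n))-I(L_n(P'+u_n))\big|\geq|V_n(i)|-\delta_n\geq L_n^{\alpha_j-o(1)}.$$
Both integrals are $\preceq L_n^{\alpha_j}$ by (\ref{eqn:supertile}). So one of the two has modulus $L_{n_k}^{\alpha_j+o(1)}$ along a further subsequence $n_k$. Accordingly, take $B_\varepsilon=R^{-1}P$ or $B_\varepsilon=R^{-1}P'$. With $T_k=RL_{n_k}$ and $v_k=R^{-1}u_{n_k}$, this is (\ref{eqn:exact}).

\subsubsection{The case $\alpha_j\leq\gamma$}
Here $\alpha_j\leq d-1$, so (\ref{eqn:general}) gives $I(TE)=o(T^d)$ for every bounded Borel set $E$ with $\Haus(\partial E)<\infty$. Also $f\neq0$, since $a_f\neq0$. Let $W\subset\C$ be the real span of the values of $f$, with the inner product $\langle w,z\rangle=\operatorname{Re}(\bar wz)$.

\begin{lemma}
\label{lem:cubes}
Let $Q$ be a cube, and let $z_T\in W$ satisfy $z_T=o(T^d)$. For every large $T$ there is a finite union of cubes $D\subset Q$ with $|I(TD)-z_T|\leq1$.
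\end{lemma}
\begin{proof}
For a unit vector $w\in W$ and $\T'\in\Omega_x$, the function $t\mapsto\langle w,f\circ\varphi_t(\T')\rangle$ is not identically zero, as the orbit of $\T'$ is dense. By compactness, the integral of its square over some fixed ball is bounded below uniformly in $w$ and $\T'$. Packing $TQ$ with translates of this ball, we see that for large $T$ the real-linear map
$$G_T:W\to W,\qquad G_Tw=\int_{TQ}\langle w,g(t)\rangle\, g(t)\,dt,$$
satisfies $\langle w,G_Tw\rangle\geq cT^d|w|^2$. So the equation $G_Tw_T=z_T-\frac12I(TQ)$ has a solution, and $w_T\to0$. For large $T$, the function $h=\frac12+\langle w_T,g\rangle$ therefore takes values in $[0,1]$ and satisfies $\int_{TQ}hg=z_T$. Cut $TQ$ into small cubes $q$, and keep from each a concentric cube of volume $\int_qh$. Since $g$ is uniformly continuous on $TQ$, its integral over the part kept tends to $z_T$ as the mesh tends to zero.
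\end{proof}

Fix a unit vector $w\in W$, a closed ball in $B$ of radius less than $\varepsilon/2$, and disjoint balls $U_1,U_2,\dots$ inside it. Start with $E_0=B$ and $T_0=1$. Given $E_{k-1}$ and $T_{k-1}$, choose a cube $Q_k\subset U_k$ of volume at most $2^{-k}T_{k-1}^{-d}$, and apply Lemma \ref{lem:cubes} with $z_T=I(TE_{k-1})-T^{\alpha_j}w$. This gives $T_k>2T_{k-1}$ and a finite union of cubes $D_k\subset Q_k$ such that $E_k=E_{k-1}\setminus D_k$ satisfies
$$|I(T_kE_k)-T_k^{\alpha_j}w|\leq1.$$
Again $\Haus(\partial E_k)<\infty$, so the construction continues. The set $B_\varepsilon=\bigcap_kE_k$ is within Hausdorff distance $\varepsilon$ of $B$, and $\Vol(E_k\setminus B_\varepsilon)\leq T_k^{-d}$. Hence $|I(T_kB_\varepsilon)|=T_k^{\alpha_j}+O(1)$, which is (\ref{eqn:exact}) with $v_k=0$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Variations on squares}
\label{sec:example}
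We close by using the rules (\ref{eqn:example}), with the fair Bernoulli measure, to justify Remark \ref{rem:main}(1). The matrices $A_n$ have the form $Z\otimes Z$, where $Z$ is
$$\begin{pmatrix}3&1\\1&3\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}5&3\\3&5\end{pmatrix}.$$
Thus $L_n=2^{5n/2+o(n)}$, and the exponents $\alpha_i$ are $2,\frac75,\frac75,\frac45$. The row vector $\xi=(1,-1)\otimes(1,-1)$ satisfies $\xi A_n=4\xi$ for all $n$.

Let $f$ be given by a fixed smooth bump of integral one inside each square whose right-hand neighbor has first label $0$, and by zero elsewhere. This is a Lipschitz function on $\Omega_x$. A level-$n$ supertile of type $(u,v)$ has $L_n$ rows, and the first labels in each row spell the same word, which depends only on $u$ and begins with $u$. Let $\kappa_n(u)$ be the number of zeros after the first letter of this word. The supertile to its right has some type $(u',v)$, and both values of $u'$ occur, because the images of $0$ and $1$ under either substitution contain all four words of length two. The integral of $f$ over the supertile is
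$$L_n\big(\kappa_n(u)+1-u'\big).$$
So $\delta_n\geq L_n/2$, and $\gamma=1=d-1$.

Now choose reference copies with $u'=0$ for the type $(0,0)$ and $u'=1$ for the other three types. Then $\xi V_n=L_n$, whereas $\xi A_{0,n}a=4^n\xi a$ for every vector $a$. Since $L_n$ grows exponentially faster than $4^n$, no $a$ satisfies $V_n-A_{0,n}a\preceq1$.

\begin{thebibliography}{Buf14}

\bibitem[BS13]{BS}
A.~I. Bufetov and B.~Solomyak, \emph{Limit theorems for self-similar tilings}, Comm. Math. Phys. \textbf{319} (2013), 761--789.

\bibitem[Buf14]{Buf}
A.~I. Bufetov, \emph{Limit theorems for translation flows}, Ann. of Math. (2) \textbf{179} (2014), 431--499.

\bibitem[For02]{For}
G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. (2) \textbf{155} (2002), 1--103.

\bibitem[Rue79]{Rue}
D.~Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 27--58.

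\bibitem[Sad11]{Sad}
L.~Sadun, \emph{Exact regularity and the cohomology of tiling spaces}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 1819--1834.

\bibitem[ST19]{ST}
S.~Schmieding and R.~Trevi\~no, \emph{Random substitution tilings and deviation phenomena}, arXiv:1902.08996.

\bibitem[Tre19]{Tre}
R.~Trevi\~no, \emph{Tilings and traces}, arXiv:1906.00466.

\bibitem[Zor97]{Zor}
A.~Zorich, \emph{Deviation for interval exchange transformations}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 1477--1499.

\end{thebibliography}

\end{document}
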